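\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\Hy}{\mathit{HyperCom}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Hodge}{\mathsf{Hodge}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ito}{\rightsquigarrow}
\DeclareMathOperator{\Ker}{Ker}
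\DeclareMathOperator{\im}{Im}

\title[Classification of Hodge BV-algebras]{Homotopy Frobenius manifolds classify Hodge Batalin--Vilkovisky algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drummond-Cole and Vallette extended the Barannikov--Kontsevich--Manin construction to a homotopy hypercommutative structure on the homology of any dg Batalin--Vilkovisky algebra with Hodge-to-de Rham degeneration. We turn this existence theorem into a classification. We first determine the homotopy category of the dg BV-algebras which satisfy the $d\Delta$-condition. Then we show that such algebras with a unit and a nice integral are classified, up to isometric quasi-isomorphisms, by homotopy Frobenius manifolds with unit and metric. Finally, we prove that every algebra with Hodge-to-de Rham degeneration is quasi-isomorphic to one with the $d\Delta$-condition, compatibly with the unit and the integral.
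\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $A$ be a dg Batalin--Vilkovisky algebra, with differential $d$ and BV-operator $\Delta$. Borrowing a word from A.~Losev and S.~Shadrin \cite{LS}, we call it a \emph{Hodge BV-algebra} when it satisfies the $d\Delta$-condition
\[
\Ker d\cap\Ker\Delta\cap(\im d+\im\Delta)=\im d\Delta\ .
\]
S.~Barannikov and M.~Kontsevich \cite{BK} and Yu.~I.~Manin \cite{Manin} showed that the homology of a unital Hodge BV-algebra with a nice integral is a formal Frobenius manifold. The homotopical content of this construction has been studied in several ways.

\begin{itemize}
\item[$\diamond$] \textsc{Invariance.} H.-D.~Cao and J.~Zhou \cite{CZ} proved that quasi-isomorphic algebras of this kind have isomorphic Frobenius manifolds. H.~Wen \cite{Wen1,Wen2} extended the construction and its invariance to commutative homotopy BV-algebras, under compatibility assumptions.

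\item[$\diamond$] \textsc{Higher operations.} G.~C.~Drummond-Cole and B.~Vallette \cite[Theorem~7.8]{DCV} weakened the $d\Delta$-condition to Hodge-to-de Rham degeneration. They obtained a homotopy hypercommutative structure on $H(A)$, whose rectification is linked to $A$ by a zig-zag of quasi-isomorphisms of dg BV-algebras. Their theorem leaves out the unit and the integral. J.~Cirici and G.~Horel \cite{CH} proved formality of the hypercommutative algebras of Calabi--Yau manifolds.

\item[$\diamond$] \textsc{Trivializations.} Hypercommutative algebras have the same homotopy theory as BV-algebras \emph{equipped with} a homotopy trivialization of $\Delta$, and a change of trivialization acts through the Givental group \cite{DCV,KMS,DC,DSVb}.
\end{itemize}

These results do not classify the algebras to which the original construction applies. The $d\Delta$-condition is not stable under quasi-isomorphisms, so the zig-zags provided by the general theory need not stay among Hodge BV-algebras. Outside this class there is no preferred trivialization of $\Delta$, and hence no preferred Frobenius manifold.

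Our first result describes the category $\Ho(\Hodge)$ obtained by inverting the quasi-isomorphisms \emph{between Hodge BV-algebras}. A homotopy hypercommutative algebra is \emph{minimal} if its differential is zero. A homotopy $H\ito H'[t,dt]$ is \emph{rigid} if its linear part takes values in the constants $H'$.

\begin{thmintro}[\ref{thm:Ho}]
The category $\Ho(\Hodge)$ is equivalent to the category of minimal homotopy hypercommutative algebras with $\infty$-morphisms up to rigid homotopy.
\end{thmintro}

This equivalence sends $A$ to a structure on $H(A)$ which extends the Barannikov--Kontsevich--Manin product. One might have expected ordinary homotopies here, but the functor would then fail to be faithful, see Section~\ref{subsec:ex}.

The second result takes the integral into account. A \emph{homotopy Frobenius manifold} is a finite dimensional minimal homotopy hypercommutative algebra with a strict unit and an invariant metric.

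\begin{thmintro}[\ref{thm:Frob}]
Homology induces a bijection
\[
\frac{\{\text{unital Hodge BV-algebras with a nice integral}\}}{\text{isometric quasi-isomorphisms}}
\ \cong\
\frac{\{\text{homotopy Frobenius manifolds}\}}{\text{isomorphisms}}\ .
\]
\end{thmintro}

So the higher operations are exactly what is needed for the theorem of Cao and Zhou to have a converse. There is no further invariant, and these operations satisfy no further constraint. The third result returns to the hypothesis of \cite{DCV}.

\begin{thmintro}[\ref{thm:deg}]
A dg BV-algebra admits Hodge-to-de Rham degeneration data if and only if it is quasi-isomorphic to a Hodge BV-algebra. If it also has a unit and a nice integral, then its homology is a homotopy Frobenius manifold, from which it can be recovered up to isometric quasi-isomorphisms.
\end{thmintro}

We work with homotopy Gerstenhaber algebras in the category of mixed complexes. This framework, with its transfer and rectification theorems, is due to O.~Bellier \cite{Bellier}. Our starting observation is that the Koszul complex of the Gerstenhaber operad is \emph{free} over the exterior algebra on $d$ and $\Delta$, so that rectification preserves the $d\Delta$-condition. The idea of neglecting free bicomplexes, rather than acyclic ones, also underlies the pluripotential homotopy theory of J.~Stelzig \cite{Stelzig} and A.~Sopena-Gilboy \cite{SG}. Our treatment of the metric is modelled on the formal Darboux theorem of M.~Kontsevich and Y.~Soibelman \cite{KS}.

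Section~1 fixes the framework, and Section~2 contains the transfer and rectification results. The homotopy category is computed in Section~3. Section~4 studies invariant forms, and Section~5 proves the last two theorems.

\smallskip

The ground field $\KK$ has characteristic $0$. Degrees are homological, and algebras may be graded by $\mathbb Z$ or by $\mathbb Z/2$. For operadic notions we follow \cite{LV}. We treat unital algebras, whose unit is assumed to be non-zero in homology. The statements which involve no integral also hold without units: one deletes every mention of $1$ from the proofs.

\section{Recollection on mixed homotopy Gerstenhaber algebras}

In this section, we place dg BV-algebras and homotopy hypercommutative algebras in one category, and we add strict units to it.

\subsection{Mixed complexes}
A \emph{mixed complex} is a graded module over the exterior algebra $\Lambda$ on two generators $d$ and $\Delta$, of degrees $-1$ and $1$. They act on tensor products by the Leibniz rule. Homology always refers to $d$. We put $D:=\KK[\Delta]/(\Delta^2)$.

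Over $\Lambda$, and over $D^{\otimes k}$, free, projective and injective modules coincide. A mixed complex is called \emph{free} if it is free over $\Lambda$. Free mixed complexes are acyclic. They are stable under direct sums, direct summands, extensions, and tensor products with arbitrary mixed complexes.

By \cite[Proposition~5.17]{DGMS}, a mixed complex satisfies the $d\Delta$-condition if and only if it has the form $H\oplus P$, with $d=\Delta=0$ on $H$ and with $P$ free. We then say that it is \emph{Hodge}.

\subsection{The Koszul dual cooperad}
Let $\G$ be the Gerstenhaber operad, generated by a symmetric product $\bullet$ of degree $0$ and a symmetric bracket $\langle\,,\rangle$ of degree $1$. The derivation $\Delta:\bullet\mapsto\langle\,,\rangle$ makes it an operad in mixed complexes. Its algebras are the dg BV-algebras, and $\G(n)$ is free over $D$ for $n\ge2$ \cite{Ge94a,Ge94b}.

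The operad $\G$ is Koszul \cite{GJ}. Its Koszul dual cooperad $\Cc$ is given by the Arnold algebras: $\Cc(n)$ is generated by odd elements $\alpha_{ij}=\alpha_{ji}$, subject to
$\alpha_{ij}\alpha_{jk}+\alpha_{jk}\alpha_{ki}+\alpha_{ki}\alpha_{ij}=0$.
We denote its unit by $\ell_n$, and we place products of $q$ generators in degree $2n-2-q$. The decomposition along a subset $I$ of the inputs is the morphism of algebras
\[
\alpha_{ij}\mapsto \ell\otimes\alpha_{ij}\ \text{ if } i,j\in I,
\qquad
\alpha_{ij}\mapsto\alpha_{ij}\otimes\ell\ \text{ otherwise}.
\]
The Koszul morphism is given by $\kappa(\alpha_{12})=\bullet$ and $\kappa(\ell_2)=\langle\,,\rangle$. The map $\G_\infty:=\Omega\,\Cc\to\G$ is a quasi-isomorphism, and the twisted composite products $\G\circ_\kappa\Cc$ and $\G_\infty\circ_\iota\Cc$ are acyclic in arities at least $2$ \cite[Chapter~6]{LV}.

Let $\Delta$ act on the algebra $\Cc(n)$ by the derivation $\alpha_{ij}\mapsto-\ell_n$. This is a coderivation of $\Cc$, and $\Delta\kappa+\kappa\Delta=0$. For $n\ge2$, it is contracted by multiplication by $-\binom n2^{-1}\sum_{i<j}\alpha_{ij}$, compare \cite[Section~2]{DCV}. So there are $\Sy_n$-modules $N(n)$ such that
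\begin{equation}\label{eq:free}
\Cc(n)\cong D\otimes N(n)\qquad\text{for } n\ge2\ .
\end{equation}
The quotient $\Cc/\Delta\Cc$ is the Koszul dual cooperad of the operad $\Hy$, so that $\Hy_\infty=\Omega(\Cc/\Delta\Cc)$, see \cite{Ge95} and \cite[Section~2]{DCV}. The common class of the elements $\alpha_{ij}\in\Cc(n)$ corresponds to the generator of arity $n$ of $\Hy$.

\subsection{Homotopy algebras}
We call an element $(c;x_1,\dots,x_n)$ of the cofree coalgebra $\Cc(V)$ a \emph{word} with $n$ \emph{letters}.

\begin{defi}[\cite{Bellier}]
A \emph{mixed $\G_\infty$-algebra} is a mixed complex $V$ with a square-zero coderivation $b$ of $\Cc(V)$, of degree $-1$, which anticommutes with $\Delta$ and has linear part $d$. An \emph{$\infty$-morphism} $f:V\ito V'$ is a morphism of coalgebras $\Cc(V)\to\Cc(V')$ which commutes with $b$ and $\Delta$.
\end{defi}

We write $m_n$ and $f_n$ for the components of $b$ and $f$ on words with $n$ letters. We call $f$ \emph{strict} if $f_n=0$ for $n\ge2$, and an \emph{$\infty$-quasi-isomorphism} if $f_1$ is a quasi-isomorphism.

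The dg BV-algebras are the mixed $\G_\infty$-algebras with $m_n=0$ for $n\ge3$. When $\Delta$ vanishes on $V$ and $V'$, a map $\Cc(V)\to V'$ is $D$-linear exactly when it factors through $(\Cc/\Delta\Cc)(V)$. So the mixed $\G_\infty$-algebras with $\Delta=0$ are the homotopy hypercommutative algebras, with their usual $\infty$-morphisms. Those with $d=\Delta=0$ are called \emph{minimal}.

\subsection{Units}
Let $1\in V$ have degree $0$ and satisfy $d1=\Delta1=0$. A map defined on words with $n\geq 2$ letters is \emph{normalized} if it vanishes whenever one letter is $1$. We call $b$ \emph{unital} if
\[
m_2(\alpha_{12};x,1)=x,\qquad m_2(\ell_2;x,1)=0,\qquad m_n\text{ is normalized for }n\ge3\ .
\]
We call $f$ \emph{unital} if $f_1(1)=1$ and $f_n$ is normalized for $n\ge2$. Equivalently, $f$ preserves $1$ and the span of the words with at least two letters, one of which is $1$. So composites and inverses of unital maps are unital.

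\begin{lemma}\label{lem:unit}
Let $b,b'$ be unital coderivations and let $f$ be a unital morphism of coalgebras, with no equation assumed between them. For $n\ge2$, the components $(b^2)_n$ and $(b'f-fb)_n$ are normalized.
\end{lemma}

\begin{proof}
Evaluate on $(c;x_1,\dots,x_{n-1},1)$. A term survives only if $1$ enters a binary product. This is either an inner product $x_j\bullet1$ or an outer product $(\cdots)\bullet1$. We have
$\Cc(n)=\Cc(n-1)\oplus\bigoplus_{j<n}\Cc(n-1)\alpha_{jn}$.
For $c\in\Cc(n-1)$, there is no such term. For $c=a\alpha_{jn}$, there is one of each kind, coming from the decompositions $a\otimes\alpha_{12}$ and $(-1)^{|a|}\alpha_{12}\otimes a$.

In $b^2$, the inner operation is odd and passes the first factor. So the two terms are $(-1)^{|a|}m_{n-1}(a;x_1,\dots,x_{n-1})$ and its opposite. In $b'f-fb$, the outer term occurs in $b'f$ and the inner term in $fb$. Both are equal to $(-1)^{|a|}f_{n-1}(a;x_1,\dots,x_{n-1})$.
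\end{proof}

In particular, one can adjoin a unit to any mixed $\G_\infty$-algebra, and the free unital algebra on $W$ is $\KK1\oplus\G_\infty(W)$. From now on, algebras and morphisms are unital, and $\bar V:=V/\KK1$.

\section{Transfer and rectification}

In this section, we move structures along quasi-isomorphisms of mixed complexes. Then we show that rectification only adds a free summand.

\subsection{Transfer and lifting}
For $n\ge2$, let $\Phi_n(V,V')$ be the space of normalized $D$-linear maps $\Cc(n)\otimes_{\Sy_n}V^{\otimes n}\to V'$, with differential $\partial=[d,-]$. By \eqref{eq:free}, restriction is an isomorphism of chain complexes
\[
\Phi_n(V,V')\cong\mathrm{Hom}\big(N(n)\otimes_{\Sy_n}\bar V^{\otimes n},V'\big)\ .
\]
So $\Phi_n$ is exact in $V'$ and preserves quasi-isomorphisms in both variables. This is all that the usual arity by arity arguments require.

\begin{prop}\label{prop:transfer}$\ $
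\begin{enumerate}
\item Let $f_1:V\to V'$ be a quasi-isomorphism of mixed complexes preserving $1$. Given a mixed $\G_\infty$-structure on one of them, there is one on the other such that $f_1$ extends to an $\infty$-morphism.
\item Let $q:E\to E'$ be a strict surjective quasi-isomorphism and let $f:V\ito E'$. Any morphism of mixed complexes $g_1:V\to E$ with $qg_1=f_1$ and $g_1(1)=1$ extends to $g:V\ito E$ with $qg=f$.
\item Let $f$ be the coalgebra automorphism given by $f_1=\id$ and by elements $f_n\in\Phi_n(V,V)$ of degree $0$. Conjugation by $f$ preserves unital mixed $\G_\infty$-structures.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $b'$ is given on $V'$, and that $b^2=0$ and $b'f=fb$ have been achieved in arities less than $n$. Give provisional values $f_n=0$ and, if $n\ge3$, $m_n=0$. If $n=2$, take any commutative product with unit $1$ of which $d$ is a derivation, with the bracket imposed by $D$-linearity. Such a product exists because $\KK1$ is a direct summand of the chain complex $V$.

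By Lemma~\ref{lem:unit}, the element $O:=(b^2)_n$ lies in $\Phi_n(V,V)$, and $\Xi:=(b'f-fb)_n$ lies in $\Phi_n(V,V')$. The identities
\[
[b,b^2]=0\qquad\text{and}\qquad b'(b'f-fb)+(b'f-fb)b=b'^2f-fb^2
\]
give $\partial O=0$ and $\partial\Xi=-f_1O$. Adding $\mu$ to $m_n$ and $\varphi$ to $f_n$ adds $\partial\mu$ to $O$ and $\partial\varphi-f_1\mu$ to $\Xi$. Since $\Phi_n(V,V)\to\Phi_n(V,V')$ is a quasi-isomorphism, we can first kill $O$, and then kill $\Xi$ using a cycle $\mu$. When the structure is given on $V$, the same argument applies to $(b'^2)_n$ and to the quasi-isomorphism $\Phi_n(V',V')\to\Phi_n(V,V')$.

(2) Inductively, lift $f_n$ to $g_n\in\Phi_n(V,E)$. Then $(bg-gb)_n$ is a cycle of the acyclic complex $\Phi_n(V,\Ker q)$. We subtract a primitive of it from $g_n$.

(3) Let $b'$ be unital and let $b=f^{-1}b'f$. Suppose that the unit conditions hold for the $m_k$ with $k<n$. Let $\tilde b$ have components $m_k$ for $k<n$ and $m'_k$ for $k\ge n$. Then $m_n-m'_n=(b'f-f\tilde b)_n$ is normalized by Lemma~\ref{lem:unit}.
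\end{proof}

\subsection{Rectification}
We call a mixed $\G_\infty$-algebra \emph{split} if $V\cong\KK1\oplus\bar V$ as a mixed complex. Hodge algebras are split. Choose a splitting, put $W:=\Cc(\bar V)$, and let $W_n$ be spanned by the words with $n$ letters.

Consider the cobar construction $\G_\infty(\Cc(V))$ of \cite[Chapter~11]{LV}, with the diagonal action of $\Delta$. On a generator $[c;x]$, its differential is
\begin{equation}\label{eq:cobar}
d[c;x]=[b(c;x)]-\sum_{k\ge2}\pm\, m_k\big(c_0;[c_1;x_{I_1}],\dots,[c_k;x_{I_k}]\big)\ ,
\end{equation}
where the sum runs over the decomposition of $c$. Adjoin a unit. Then divide by the ideal generated by $[1]-1$ and by the words with at least two letters, one of which is $1$. This ideal is stable under $\Delta$. It is stable under $d$ by the computation of $b'f-fb$ in Lemma~\ref{lem:unit}. The same construction applies with $\G$ in place of $\G_\infty$. We obtain a mixed $\G_\infty$-algebra and a dg BV-algebra
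\[
\rQ(V)=\KK1\oplus\G_\infty(W)\ \twoheadrightarrow\ \rR(V)=\KK1\oplus\G(W)\ .
\]

By \eqref{eq:cobar}, strict morphisms $\rQ(V)\to E$ correspond to $\infty$-morphisms $V\ito E$. The same holds for $\rR(V)$ when $E$ is a dg BV-algebra. So $\rQ$ and $\rR$ are functors which turn $\infty$-morphisms into strict ones. We write $u$ for the universal $\infty$-morphisms from $V$, and $\varepsilon$ for the strict morphisms which correspond to the identity. Both algebras are filtered by the mixed subcomplexes $F_n$, for $n\ge1$, spanned by the monomials with at most $n$ letters. We have $F_1=V$.

\begin{prop}\label{prop:rect}
The inclusions of $V$ into $\rR(V)$ and into $\rQ(V)$ have free cokernels. In particular they are quasi-isomorphisms, and $\rR(V)$ is a Hodge BV-algebra whenever $V$ is Hodge.
\end{prop}

\begin{proof}
For $n\ge2$, the mixed complex $F_n/F_{n-1}$ is $K(n)\otimes_{\Sy_n}\bar V^{\otimes n}$, where $K=\G\circ_\kappa\Cc$ or $K=\G_\infty\circ_\iota\Cc$. So it is enough to show that $K(n)$ is free.

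Grade $K(n)$ by the number of generators in the operadic factor. This grading is raised by $d$ and preserved by $\Delta$. Each graded piece is a sum of tensor products with at least one $D$-free factor, so it is $D$-free. Thus $K(n)$ is a bounded exact sequence of free $D$-modules, and it splits. We get $K(n)=Z\oplus dZ$, where $Z$ is a free $D$-module on which $d$ is injective. Hence $K(n)$ is free over $\Lambda$.
\end{proof}

We shall also use the algebra $E\langle P\rangle$ obtained by freely adjoining a free mixed complex $P$ to a dg BV-algebra, or to a mixed $\G_\infty$-algebra, $E$. Its part of degree $k$ in $P$ has the form $E_k\otimes_{\Sy_k}P^{\otimes k}$, for some mixed complexes $E_k$ with $E_0=E$. So $E\to E\langle P\rangle$ is injective with free cokernel too.

\section{The homotopy category of Hodge BV-algebras}

Let $\Hodge$ be the category of Hodge BV-algebras with strict morphisms, and let $\Ho(\Hodge)$ be its localization at quasi-isomorphisms. Let $\Min$ be the category of minimal homotopy hypercommutative algebras with $\infty$-morphisms. We write $V[t,dt]$ for the tensor product of $V$ with the polynomial forms on the interval, on which $\Delta=0$.

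\begin{defi}
A \emph{rigid homotopy} between two morphisms $f,g:H\ito H'$ of $\Min$ is an $\infty$-morphism $G:H\ito H'[t,dt]$ such that $\ev_0G=f$, $\ev_1G=g$ and $G_1(H)\subset H'$.
\end{defi}

Rigid homotopies generate an equivalence relation $\sim$ which is compatible with composition. This section is devoted to the following result.

\begin{thm}\label{thm:Ho}
The functor $\rR$ induces an equivalence of categories
\[
\Min/\!\sim\ \ \simeq\ \Ho(\Hodge)\ .
\]
A quasi-inverse sends $A$ to its homology, with a minimal structure for which there is an $\infty$-quasi-isomorphism $H(A)\ito A$.
\end{thm}

\subsection{Minimal models}

\begin{lemma}\label{lem:min}
Let $V$ be a Hodge mixed $\G_\infty$-algebra. There are a minimal algebra $H$ and $\infty$-quasi-isomorphisms $i:H\ito V$ and $p:V\ito H$ with $pi=\id$. Moreover $gipf\sim gf$ for all $f:H'\ito V$ and $g:V\ito H''$ with $H'$ and $H''$ minimal.
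\end{lemma}

\begin{proof}
Write $V=H\oplus P$ with $1\in H$ and $P$ free. Proposition~\ref{prop:transfer}(1) extends the inclusion to $i:H\ito V$. The induced map $\rQ(H)\langle P\rangle\to V$ is a surjective quasi-isomorphism. By Proposition~\ref{prop:transfer}(2), the inclusion of $H\oplus P$ extends to $V\ito\rQ(H)\langle P\rangle$. We compose this with the strict morphism to $H$ which is $\varepsilon$ on $\rQ(H)$ and zero on $P$. The result is an $\infty$-morphism $p$ such that $p_1$ is the projection. Replacing $p$ by $(pi)^{-1}p$, we get $pi=\id$.

Conjugate the structure of $V$ by the automorphism with components $\id,i_1p_2,i_1p_3,\dots$. This makes $p$ strict. Then $E:=H\oplus P[t,dt]$ is a subalgebra of $V[t,dt]$, being the preimage of $H\subset H[t,dt]$. The map
\[
(\ev_0,\ev_1):E\longrightarrow V\times_HV=H\oplus P\oplus P
\]
is a strict surjective quasi-isomorphism, and $(ipf,f)$ is an $\infty$-morphism to its target.

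The map $f_1-p_1f_1$ takes values in $P\cap\Ker d\cap\Ker\Delta=d\Delta P$. So it equals $d\Delta k$ for a linear map $k:H'\to P$ with $k(1)=0$. Then $G_1:=p_1f_1+d\Delta(tk)$ is a morphism of mixed complexes which lifts the linear part of $(ipf,f)$. By Proposition~\ref{prop:transfer}(2), it extends to a homotopy $G$ from $ipf$ to $f$. Since $g_1$ vanishes on the image of $\Delta$, the homotopy $gG$ is rigid.
\end{proof}

\begin{lemma}\label{lem:path}
If $f\sim g$, then $\rR(f)=\rR(g)$ in $\Ho(\Hodge)$.
\end{lemma}

\begin{proof}
Let $G:H\ito H'[t,dt]$ be a rigid homotopy from $f$ to $g$, and put $A:=\rR(H')$. The algebra $A[t,dt]$ is not Hodge, so we replace it. Choose a surjection from a free mixed complex $P$ onto $A[t,dt]$. It induces a surjective quasi-isomorphism $q:A\langle P\rangle\to A[t,dt]$ with Hodge source.

By rigidity, the linear part of $uG:H\ito A[t,dt]$ takes values in $A$, so it lifts along $q$. By Proposition~\ref{prop:transfer}(2), so does $uG$. We get a strict morphism $\tilde G:\rR(H)\to A\langle P\rangle$ with $\ev_0q\tilde G=\rR(f)$ and $\ev_1q\tilde G=\rR(g)$. Both $\ev_0q$ and $\ev_1q$ are retractions of the quasi-isomorphism $A\to A\langle P\rangle$. So they are equal in $\Ho(\Hodge)$.
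\end{proof}

\subsection{Proof of Theorem~\ref{thm:Ho}}
By Proposition~\ref{prop:rect} and Lemma~\ref{lem:path}, $\rR$ induces a functor $\Min/\!\sim\ \to\Ho(\Hodge)$. For every Hodge BV-algebra $A$, choose $(H_A,i_A,p_A)$ as in Lemma~\ref{lem:min}. Put $\mathrm T(A):=H_A$, and $\mathrm T(\phi):=p_{A'}\phi\, i_A$ for $\phi:A\to A'$. By Lemma~\ref{lem:min}, this is a functor to $\Min/\!\sim$. It inverts quasi-isomorphisms, so it is defined on $\Ho(\Hodge)$.

The maps $p_{\rR(H)}u:H\ito\mathrm T\rR(H)$ are invertible. They are natural, because Lemma~\ref{lem:min} gives, for $f:H\ito H'$,
\[
p_{\rR(H')}\,\rR(f)\,i_{\rR(H)}\,p_{\rR(H)}\,u\ \sim\ p_{\rR(H')}\,\rR(f)\,u=p_{\rR(H')}\,u\,f\ .
\]
The maps $\varepsilon\rR(i_A):\rR\mathrm T(A)\to A$ are quasi-isomorphisms. The algebra $\rR(A)$ is Hodge and $\rR(p_A)\rR(i_A)=\id$, so $\rR(p_A)$ is the inverse of $\rR(i_A)$ in $\Ho(\Hodge)$. In this category, we therefore have
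\[
\varepsilon\,\rR(i_{A'})\,\rR(p_{A'}\phi\, i_A)=\varepsilon\,\rR(\phi)\,\rR(i_A)=\phi\,\varepsilon\,\rR(i_A)\ .
\]
Thus these maps are natural as well. \qed

\subsection{The Barannikov--Kontsevich--Manin product}
Let $A$ be a Hodge BV-algebra whose homology $H$ has a finite basis $\{x_a\}$, with $x_0=1$. Let $\mathbf t=\sum t^ax_a$ be the generic element of degree $-2$. The construction of \cite{BK,Manin} starts from a solution $\Gamma\in A[[t^a]]$ of
\[
d\Gamma+\tfrac12\langle\Gamma,\Gamma\rangle=0\ .
\]
Its linear term is required to represent $\mathbf t$ in $\Ker d\cap\Ker\Delta$. Its higher terms are required to lie in $\im\Delta$ and not to involve $t^0$. The derivatives of $\Gamma$ form a basis of the homology of $d_\Gamma:=d+\langle\Gamma,-\rangle$, and the product $\circ$ on $H[[t^a]]$ is defined by
$\partial_x\Gamma\bullet\partial_y\Gamma\equiv\partial_{x\circ y}\Gamma$ modulo $\im d_\Gamma$. It does not depend on $\Gamma$ \cite[Section~3]{CZ}.

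\begin{prop}\label{prop:BKM}
Let $H$ carry a minimal structure with an $\infty$-morphism $i:H\ito A$ inducing the identity in homology. Then
\[
x\circ y=\sum_{n\ge0}\frac1{n!}\,m_{n+2}(\alpha_{12};x,y,\mathbf t,\dots,\mathbf t)\ .
\]
\end{prop}

\begin{proof}
Denote the right-hand side by $x*y$. After extending scalars, we may take $x$ and $y$ even. Put
\[
\Gamma:=\sum_{n\ge1}\frac1{n!}\,i_n(\ell_n;\mathbf t,\dots,\mathbf t),
\qquad
Y:=\sum_{n\ge0}\frac1{n!}\,i_{n+2}(\alpha_{12};x,y,\mathbf t,\dots,\mathbf t)\ .
\]
For $n\ge2$, we have $\ell_n=-\Delta\alpha_{12}$. So $\ell_n$ acts by zero on $H$, and the higher terms of $\Gamma$ lie in $\im\Delta$. They do not involve $t^0$, because $i$ is unital. Evaluated on the words $(\ell_n;\mathbf t,\dots,\mathbf t)$, the equation $bi=ib$ is the Maurer--Cartan equation for $\Gamma$. Evaluated on the words $(\alpha_{12};x,y,\mathbf t,\dots,\mathbf t)$, it reads
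\[
dY+\langle\Gamma,Y\rangle+\partial_x\Gamma\bullet\partial_y\Gamma=\partial_{x*y}\Gamma\ .
\]
Here the second and the third term collect the partitions of the letters into two blocks which, respectively, do not and do separate $x$ from $y$.
\end{proof}

\subsection{An example}\label{subsec:ex}
Let $G$ be a rigid homotopy. Its equation in arity $2$ says that $dG_2$ has no $dt$-component. So the values of $G_2$ at $t=0$ and $t=1$ agree, and $f\sim g$ implies $f_2=g_2$.

Let $H$ be the commutative algebra with basis $1,x,x^2,y$, where $|x|=0$, $|y|=1$ and $x^3=xy=0$, with no higher operation. Let $G_1$ fix $1,x,y$ and send $x^2$ to $x^2+dt\,y$. Put $G_2(\alpha_{12};x,x):=ty$, and let all the other components vanish. This is a homotopy from the identity to an automorphism $f$ with $f_2\neq0$. So $\rR(f)\neq\id$ in $\Ho(\Hodge)$, although $f$ is homotopic to the identity in the ordinary sense.

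\section{Invariant forms}

In this section, we compare the invariant bilinear forms on the algebras of Section~2. Then we put them in normal form.

\subsection{A cyclic resolution}
For an operad $\Po$, we write $\Po((n+1)):=\Po(n)$ and we call the inputs and the output \emph{legs}. The operad $\BV$ of BV-algebras is cyclic \cite{GK}, with $\bullet$ invariant and $\Delta$ self-adjoint. Let $\Qo$ be the dg operad which encodes mixed $\G_\infty$-algebras without unit. We have
\[
\Qo(n)=\G_\infty(n)\otimes D^{\otimes n},\qquad \BV(n)=\G(n)\otimes D^{\otimes n}\ .
\]
The operad $\Qo$ is freely generated over $D$ by the modules $X((n+1)):=s^{-1}\Cc(n)\otimes D^{\otimes n}$, for $n\ge2$. So $\Qo((k))$ is a direct sum over the trees with $k$ labelled legs. The summand of a tree is the tensor product of copies of $X$, one for each vertex, taken over $D$ along the edges.

The algebra $D^{\otimes k}$ acts by composing with $\Delta$ at the legs. For $k\ge3$, the modules $X((k))$, $\Qo((k))$ and $\BV((k))$ are free over $D^{\otimes k}$, since $\Cc(k-1)$, $\G_\infty(k-1)$ and $\G(k-1)$ are free over $D$. Grading by the number of vertices, Koszulness gives an exact sequence of free $D^{\otimes k}$-modules
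\begin{equation}\label{eq:res}
0\to X((k))\to\Qo((k))^{(2)}\to\cdots\to\Qo((k))^{(k-2)}\to\BV((k))\to0\ .
\end{equation}

\begin{lemma}
There are actions of $\Sy_k$ on the modules $X((k))$ for which $\Qo\to\BV$ is a morphism of cyclic dg operads.
\end{lemma}

\begin{proof}
We have $X((3))=\BV((3))$. Suppose that the actions are defined below $k$, compatibly with the actions of $D$ and with the differential. Trees with $k$ legs and at least two vertices only involve these modules. So $\Sy_k$ acts on all the terms of \eqref{eq:res} after the first, and the maps between them are equivariant. Hence it acts on the kernel $X((k))$, with the same compatibilities.
\end{proof}

Other cyclic models of $\BV$ and of its dual are given in \cite{GS,Wil}. The quotient of $\Qo$ by $\Delta$ is $\Hy_\infty$, which thus becomes cyclic. This is the cyclic structure of \cite{Ge95}, because only one cyclic structure preserves the space of generators. Indeed, the generators of top degree in arity $n$ form the line spanned by $\alpha_{12}$, on which $\Sy_n$, hence $\Sy_{n+1}$, acts trivially. On the generators of the other degrees, the differential is injective.

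\subsection{The universal invariant form}
Let $E$ be an algebra over a cyclic dg operad $\Po$. Following \cite{GK}, let $\lambda(E)$ be the largest quotient of $S^2E$ in which the expressions $(x_0\,|\,\mu(x_1,\dots,x_n))$, with $\mu\in\Po(n)$, are $\Sy_{n+1}$-invariant. Here $(x\,|\,y)$ is the class of $x\otimes y$. This quotient is a chain complex.

A \emph{form} on $E$ is a homogeneous linear map $\omega:\lambda(E)\to\KK$. It is \emph{closed} if $\omega d=0$, and two closed forms are \emph{cohomologous} if they differ by some $\eta d$. All closed forms below have one fixed even degree. The primitives $\eta$ are then odd, so that $\eta(1\,|\,1)=0$.

On a dg BV-algebra, the formula $\omega(a\,|\,b)=\int a\bullet b$ identifies closed forms with \emph{integrals} in the sense of \cite{Manin,CZ}. These are the linear maps such that
\[
\textstyle\int da\bullet b=-(-1)^{|a|}\int a\bullet db,\qquad \int\Delta a\bullet b=(-1)^{|a|}\int a\bullet\Delta b\ .
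\]

\begin{lemma}\label{lem:lambda}
Let $W$ be a $D$-module. Let $(E,\Po)$ be $(\KK1\oplus\G_\infty(W),\Qo)$ or $(\KK1\oplus\G(W),\BV)$. As a graded space,
\[
\lambda(E)=\KK\,(1\,|\,1)\ \oplus\ (1\,|\,W/\Delta W)\ \oplus\ \bigoplus_{k\ge2}\big(\Po((k))\otimes_{D^{\otimes k}}W^{\otimes k}\big)_{\Sy_k}\ .
\]
\end{lemma}

\begin{proof}
The right-hand side maps to $\lambda(E)$, by choosing any leg as the root. In the other direction, consider a tree whose legs are labelled by $1$ or by elements of $W$. We prune the legs labelled by $1$, using the following rules.
\begin{itemize}
\item[$\diamond$] If the leg is attached to a vertex of valence at least $4$, the result is zero.
\item[$\diamond$] Suppose that it is the third leg of a vertex $\bullet$ whose legs carry $\Delta^a,\Delta^b,\Delta^c$. The vertex becomes an edge carrying $\Delta^{a+b}$ if $c=0$, and the result is zero otherwise.
\item[$\diamond$] If no vertex is left, we use $\Delta1=0$ and land in the first two summands.
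\end{itemize}
These rules do not refer to a root. If any other leg is chosen as the root, pruning is the operadic composition with $1$. So two prunings commute, as one sees by taking a third leg as the root, and they pass to the quotient $\BV$. Joining two monomials at their roots and pruning therefore gives an invariant pairing on $E$. The induced map is inverse to the first one.
\end{proof}

\subsection{Comparison of forms}
Let $V$ be split. For $n\ge2$, we let $F_n\lambda$ be the sum of the subspaces $(F_r\,|\,F_s)$ with $r+s=n$ and $r,s\ge1$, in $\lambda\rQ(V)$ or in $\lambda\rR(V)$. This filtration is preserved by $d$ and by the maps induced by $\infty$-morphisms. By Lemma~\ref{lem:lambda}, the complex $F_2\lambda$ is the quotient of $S^2V$ by the relation $(\Delta x\,|\,y)=(-1)^{|x|}(x\,|\,\Delta y)$. For $n\geq3$, we have an isomorphism of complexes
\begin{equation}\label{eq:gr}
F_n\lambda/F_{n-1}\lambda\cong(1\,|\,W_{n-1}/\Delta W_{n-1})\oplus\Theta_n\ ,
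\end{equation}
where $\Theta_n$ is the part with $n$ letters of the summands with $k\ge2$.

For $\rQ(V)$, we draw the elements of $\Theta_n$ as trees with $n$ legs labelled by $\bar V$. The generators of $\Qo$ are \emph{white} vertices, and the words with at least two letters are \emph{black} vertices. The trees with at least two vertices span a subcomplex $\Theta'_n$.

For a minimal algebra $H$, we also consider the quotient of $\rQ(H)$ by the ideal generated by $\im\Delta$. It is
\[
\rU(H)=\KK1\oplus\Hy_\infty(W/\Delta W)\ ,
\]
the unital bar-cobar resolution of $H$ as a homotopy hypercommutative algebra. Lemma~\ref{lem:lambda} and the above description apply to it, with $\KK$ in place of $D$.

\begin{prop}\label{prop:compare}$\ $
\begin{enumerate}
\item The map $\lambda\rQ(V)\to\lambda\rR(V)$ is a quasi-isomorphism, and an isomorphism on $F_2\lambda$.
\item An $\infty$-quasi-isomorphism $V\ito V'$ of split algebras induces a quasi-isomorphism on $\lambda\rQ/F_2\lambda$. If $V$ and $V'$ are Hodge, it induces one on $\lambda\rQ$.
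\item If $H$ is minimal, then $\Theta'_n$ is acyclic and $\lambda\rQ(H)\to\lambda\rU(H)$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
The filtration is exhaustive and bounded below, so we may work with its quotients.

(1) Only $\Theta_n$ has to be considered. We give it the finite filtration by $k$. The associated graded map is induced by the maps $\Qo((k))\to\BV((k))$. For $k=2$, this is the identity. For $k\geq3$, it is a $D^{\otimes k}$-linear homotopy equivalence, by \eqref{eq:res}.

(2) The induced map preserves the first summand of \eqref{eq:gr}. On this summand and on the quotient $\Theta_n$, it is induced by the quasi-isomorphism $\bar V\to\bar V'$. Filter by the number of white vertices, so that only the differential of $\bar V$ is left. Each piece has the form $(L\otimes_{D^{\otimes r}}\bar V^{\otimes r})_{\Sy_r}$, with $r=n-1$ or $r=n$. The module $L$ is free over $D^{\otimes r}$, because each vertex, white or black, contributes a shifted copy of $X$. Such functors of $\bar V$ preserve quasi-isomorphisms.

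If $V=H\oplus P$ is Hodge, then $P$ has a $D$-linear contraction. So the homology of $F_2\lambda$ is $S^2H$, which gives the second claim.

(3) Filter $\Theta'_n$ by the total number of vertices. By \eqref{eq:cobar}, the remaining differential turns one black vertex into a white one with the same label. Fix a tree with labelled legs and at least two vertices. Its black vertices can be any subset of its extremal vertices, that is, of those which are adjacent to only one other vertex. So this tree contributes the total complex of a cube of isomorphisms, of positive dimension, which is acyclic. We conclude by taking $\Sy_n$-coinvariants.

The same argument applies to $\rU(H)$. Since $\Delta=0$ on $H$, the map $\lambda\rQ(H)\to\lambda\rU(H)$ is an isomorphism on $F_2\lambda$, on the first summand of \eqref{eq:gr}, and on the trees with one vertex.
\end{proof}

\subsection{A Darboux theorem}

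\begin{prop}\label{prop:Darboux}
Let $H$ be minimal and finite dimensional. Let $\omega$ be a closed form on $\rQ(H)$ whose restriction $g$ to $S^2H$ is non-degenerate. There are a minimal structure $H'$ on the same space and an $\infty$-morphism $f:H'\ito H$ with $f_1=\id$, such that $g$ is invariant on $H'$ and $\rQ(f)^*\omega$ is cohomologous to $\varepsilon^*g$.
\end{prop}

\begin{proof}
Consider the condition
\[
(S_n)\qquad \omega(a\,|\,b)=g(\varepsilon a,\varepsilon b)\quad\text{for } a\in F_r,\ b\in F_s,\ r+s\le n\ .
\]
Since $\omega$ is invariant, it implies that $g$ is invariant under the operations of $H$ of arity at most $n-1$. Condition $(S_2)$ holds. Assuming $(S_{n-1})$, we achieve $(S_n)$ in three steps. We call a monomial \emph{small} if all its vertices have arity at most $n-2$. The span of the small monomials is stable under $d$.

\emph{Step 1.} Let $L\subset F_n\lambda$ be spanned by the elements $(a\,|\,b)$ as in $(S_n)$ with $a$ and $b$ small. Then $L/F_{n-1}\lambda=\Theta'_n$. As $g$ is invariant under the operations of arity at most $n-2$, Lemma~\ref{lem:lambda} shows that $(a\,|\,b)\mapsto g(\varepsilon a,\varepsilon b)$ is a well-defined linear map on $L$. It is closed, because $\varepsilon d=0$. Its difference with $\omega$ factors through the acyclic complex $\Theta'_n$. So, after subtracting from $\omega$ some $\eta d$ with $\eta$ zero on $F_{n-1}\lambda$, condition $(S_n)$ holds for small $a$ and $b$.

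\emph{Step 2.} Define $\varphi:W_{n-1}\to H$ by $g(x,\varphi w)=-\omega(x\,|\,w)$ for all $x\in H$. Since $(x\,|\,\Delta w)=0$, we have $\varphi\in\Phi_{n-1}(H,H)$. Conjugate the structure by the automorphism $f$ with components $\id$ and $\varphi$, and pull $\omega$ back along $\rQ(f)$. The operations of arity at most $n-1$ do not change. The map $\rQ(f)$ fixes small monomials and sends $w\in W_{n-1}$ to $w+\varphi w$. So the result of Step~1 persists, and now $\omega(x\,|\,w)=0=g(x,\varepsilon w)$.

\emph{Step 3.} It remains to treat $(x\,|\,v)$, where $x\in H$ and $v$ is a white corolla of arity $n-1$. Let $w$ be the black corolla with the same labels. By \eqref{eq:cobar}, we have $dw=-v+v'$, where $v'$ is a combination of small monomials. Since $\omega(x\,|\,dw)=0$ and $\varepsilon dw=0$, we get
\[
\omega(x\,|\,v)=\omega(x\,|\,v')=g(x,\varepsilon v')=g(x,\varepsilon v)\ .
\]

These steps do not change the structure and the composite $\infty$-morphism in arities less than $n-1$, nor the accumulated primitive on $F_{n-1}\lambda$. So the process converges.
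\end{proof}

\subsection{Cohomologous forms}
A morphism of algebras with forms is \emph{isometric} if it preserves the forms exactly. We now replace coboundaries by isometric quasi-isomorphisms.

\begin{lemma}\label{lem:cyl}
Let $\omega$ be a closed form on $A=\rR(V)$. Let $W\to W'$ be a morphism of $D$-modules, and let $j:A\to B:=\KK1\oplus\G(W')$ be the induced morphism of BV-algebras without differential. Let $\eta$ be a form on $B$ such that $(j^*\eta)d$ has the degree of $\omega$. Then there are isometric quasi-isomorphisms of dg BV-algebras
\[
(A,\omega)\longrightarrow(C,\omega_C)\longleftarrow\big(A,\omega+(j^*\eta)d\big)\ .
\]
If $V$ is Hodge and $W'$ is free over $D$, then $C$ is Hodge.
\end{lemma}

\begin{proof}
Let $\tau$ be a variable of degree $1$, and give $B[\tau]$ the differential $\partial/\partial\tau$. Put $j_1:=j$, and let $j_0:A\to\KK1\subset B$ be the projection along $\G(W)$. The formula $\tilde\jmath_k(a):=j_k(a)+\tau j_k(da)$ defines two morphisms of dg BV-algebras $A\to B[\tau]$. They have the same composite with $B[\tau]\to\KK[\tau]$. Put $C:=A\times_{\KK[\tau]}B[\tau]$.

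The projection $\pi:C\to A$ is surjective, with acyclic kernel $\G(W')[\tau]$. This kernel is free when $W'$ is free over $D$. The sections $(\id,\tilde\jmath_0)$ and $(\id,\tilde\jmath_1)$ of $\pi$ are therefore quasi-isomorphisms.

Let $\rho:C\to B$ be the second projection followed by $\tau\mapsto0$. It preserves $\bullet$ and $\Delta$. So $\omega_C:=\pi^*\omega+(\rho^*\eta)d$ is a closed form. Its pullback along $(\id,\tilde\jmath_k)$ is $\omega+(j_k^*\eta)d$. Finally, $j_0^*\eta=0$ because $\eta(1\,|\,1)=0$.
\end{proof}

The next two proofs use an elementary remark. Write $\beta^{\mathrm{op}}$ for the graded transpose of a bilinear map $\beta$ on $H$.
\begin{equation}\label{eq:half}
\text{If }\eta^{\mathrm{op}}=\pm\eta\text{ and }\eta(1,1)=0,\text{ then }\eta=\beta\pm\beta^{\mathrm{op}}\text{ with }\beta(1,-)=0\ .
\end{equation}
Indeed, one takes $\beta=\eta/2$ on $\bar H\otimes\bar H$ and $\beta(x,1)=\eta(x,1)$.

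\begin{prop}\label{prop:Moser}
Let $H$ be minimal and finite dimensional. Let $\omega$ and $\omega'$ be cohomologous closed forms on $A=\rR(H)$ which are non-degenerate on $H$. Then $(A,\omega)$ and $(A,\omega')$ are linked by isometric quasi-isomorphisms of Hodge BV-algebras.
\end{prop}

\begin{proof}
Write $\omega'=\omega+\eta d$. We first reduce to the case where $\eta$ vanishes on $S^2H$. By \eqref{eq:half} and non-degeneracy, there is a map $\xi:H\to H$ of degree $1$ such that $\xi(1)=0$ and
\[
\omega(\xi x\,|\,y)+(-1)^{|x|}\omega(x\,|\,\xi y)=\eta(x\,|\,y)\ .
\]
Let $\xi$ act on $\G(\Cc(H))$ letter by letter. Since $\xi(1)=0$, this induces a derivation of $A$, which anticommutes with $\Delta$. The second term of \eqref{eq:cobar} anticommutes with $\xi$, and the first term lowers the number of letters. So $\theta:=[d,\xi]$ is a locally nilpotent derivation which vanishes on $H$, and $e^\theta$ is an automorphism of the dg BV-algebra $A$.

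On $\lambda(A)$, we have $e^\theta-1=d\zeta+\zeta d$, with $\zeta:=\xi\sum_{k\geq 0}\theta^k/(k+1)!$. Hence
\[
\omega'=\omega e^\theta+(\eta-\omega\zeta)d\ ,
\]
and $\eta-\omega\zeta$ vanishes on $S^2H$. As $(A,\omega e^\theta)\cong(A,\omega)$, the reduction is done.

Now embed $W=\bar H\oplus W_{\ge2}$ into the free $D$-module $W':=(D\otimes s^{-1}\bar H)\oplus W_{\ge2}$, by $x\mapsto\Delta s^{-1}x$. We examine $\lambda(j)$ on the summands of Lemma~\ref{lem:lambda}. It is injective for $k\ge3$, since $\BV((k))$ is free over $D^{\otimes k}$. It is injective on the other components which involve $W_{\ge2}$, since $W_{\ge2}$ is free over $D$. So its kernel lies in $S^2H$, and $\eta$ is the pullback of a form along $j$. We conclude by Lemma~\ref{lem:cyl}.
\end{proof}

\section{From BV-algebras to homotopy Frobenius manifolds and back}

We now prove the classification theorem in the presence of an integral. Then we apply it to the algebras which only satisfy Hodge-to-de Rham degeneration.

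\subsection{Classification}
As in \cite{CZ}, an integral on a dg BV-algebra is \emph{nice} if the homology is finite dimensional and the induced pairing on it is non-degenerate.

\begin{defi}
A \emph{homotopy Frobenius manifold} is a finite dimensional unital minimal homotopy hypercommutative algebra $H$ with a non-degenerate invariant form $g$ of even degree. An \emph{isomorphism} $(H,g)\to(H',g')$ is an invertible $\infty$-morphism $f$ such that $\rU(f)^*\varepsilon^*g'$ and $\varepsilon^*g$ are cohomologous on $\rU(H)$.
\end{defi}

The operations $m_n(\alpha_{12};-)$ and the metric $g$ form a formal Frobenius manifold with flat identity. The linear part of an isomorphism preserves this structure. For the operations, evaluate $b'f=fb$ on $\alpha_{12}$. For the metric, note that $S^2H$ consists of cycles.

For a closed form $\omega$ on a Hodge algebra $V$, let $[\omega]$ be the cohomology class of $\varepsilon^*\omega$ on $\rQ(V)$. Such classes pull back along $\infty$-morphisms. By Proposition~\ref{prop:compare}(3), an isomorphism is an invertible $f$ with $f^*[g']=[g]$. We call $(H,g)$ a \emph{model} of $(A,\omega)$ if there is an $\infty$-quasi-isomorphism $i:H\ito A$ with $i^*[\omega]=[g]$.

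\begin{thm}\label{thm:Frob}$\ $
\begin{enumerate}
\item Every Hodge BV-algebra with a nice integral has a model. Its underlying formal Frobenius manifold is that of Barannikov--Kontsevich and Manin.
\item Every homotopy Frobenius manifold is a model of such an algebra.
\item Two such algebras are linked by a zig-zag of isometric quasi-isomorphisms of Hodge BV-algebras if and only if their models are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $i:H\ito A$ as in Lemma~\ref{lem:min}, and apply Proposition~\ref{prop:Darboux} to the pullback of $\omega$ to $\rQ(H)$. The metric of the resulting model is the pairing induced on homology, as in \cite{BK,Manin}. The products agree by Proposition~\ref{prop:BKM}.

(2) The algebra $\rR(H)$ is Hodge by Proposition~\ref{prop:rect}. By Proposition~\ref{prop:compare}(1), it has a closed form $\omega$ whose pullback to $\rQ(H)$ is cohomologous to $\varepsilon^*g$. This means that $u^*[\omega]=[g]$. The restriction of $\omega$ to $S^2H$ is $g$, so the integral is nice.

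(3) Let $\phi:(A,\omega)\to(A',\omega')$ be an isometric quasi-isomorphism, possibly the identity. Let $(H,g,i)$ and $(H',g',i')$ be models. If $p$ is given by Lemma~\ref{lem:min} for $A'$, then $p':=(pi')^{-1}p$ satisfies $p'i'=\id$. By Proposition~\ref{prop:compare}(2), the map $i'^*$ is bijective on cohomology classes. So $p'^*[g']=[\omega']$. The invertible $\infty$-morphism $p'\phi\, i$ therefore pulls $[g']$ back to $[g]$.

Conversely, if the models are isomorphic, then $A$ and $A'$ have a common model $(H,g)$. It provides strict quasi-isomorphisms $A\leftarrow\rR(H)\to A'$. The two pulled back forms become cohomologous on $\rQ(H)$. By Proposition~\ref{prop:compare}(1), they are cohomologous on $\rR(H)$. We conclude by Proposition~\ref{prop:Moser}.
\end{proof}

\subsection{Hodge-to-de Rham degeneration}
In the sense of \cite{DCV}, \emph{Hodge-to-de Rham degeneration data} on $A$ consist of a deformation retract $(i,p,h)$ of $(A,d)$ onto its homology, with $\id-ip=dh+hd$, such that $p(\Delta h)^{m-1}\Delta i=0$ for all $m\ge1$. Such data exist if and only if the spectral sequence of the mixed complex $A$ degenerates at the page $H(A)$ \cite{DSVa}.

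\begin{thm}\label{thm:deg}
Let $A$ be a dg BV-algebra with homology $H$.
\begin{enumerate}
\item It admits Hodge-to-de Rham degeneration data if and only if it is linked to a Hodge BV-algebra by quasi-isomorphisms of dg BV-algebras. The latter can be taken to be $\rR(H)$, for a minimal structure on $H$.
\item Suppose that it admits such data and carries a nice integral $\omega$, which induces $g$ on $H$. Then $(H,g)$ has a structure of homotopy Frobenius manifold such that $(A,\omega)$ is linked by isometric quasi-isomorphisms to a Hodge BV-algebra with model $(H,g)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Degeneration of the spectral sequence holds for Hodge complexes, and it is invariant under quasi-isomorphisms. Conversely, let degeneration data be given, and write $H=\KK1\oplus\bar H$. On $\bar H$, put $a_m:=(h\Delta)^mi$. We have $da_0=0$ and, by induction,
\[
da_m=(\id-ip-hd)\Delta a_{m-1}=\Delta a_{m-1}\ .
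\]
We extend the series $a(z):=\sum a_mz^m$ to $H$ by $a(z)1:=1$.

Let $\delta$ have degree $2$, and consider the mixed complex
\[
M:=\KK1\oplus\bigoplus_{m\ge0}D\otimes\delta^m\bar H,\qquad d(\delta^0x)=0,\qquad d(\delta^mx)=\Delta\delta^{m-1}x\ .
\]
The formula $\delta^mx\mapsto a_mx$ defines a quasi-isomorphism of mixed complexes $M\to A$. The projection $M\to\KK1\oplus\delta^0\bar H=H$ is another one. By Proposition~\ref{prop:transfer}(1), we transfer the structure from $A$ to $M$, and then from $M$ to $H$. Proposition~\ref{prop:rect} gives quasi-isomorphisms
\[
A\longleftarrow\rR(M)\xrightarrow{\ \pi\ }\rR(H)\ ,
\]
and shows that $\rR(H)$ is Hodge.

(2) We first normalize the series $a(z)$ with respect to the analogue of K.~Saito's higher residue pairing. Write
\[
\omega\big(a(z)x\,|\,a(-z)y\big)=g(x,y)+\sum_{m\ge1}g_m(x,y)z^m\ .
\]
We have $g_m^{\mathrm{op}}=(-1)^mg_m$ and $g_m(1,1)=0$. Let $g_m$ be the first non-zero term of the sum. By \eqref{eq:half}, there is a map $r:H\to H$ of degree $2m$ such that $r(1)=0$ and
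\[
g(rx,y)+(-1)^mg(x,ry)=g_m(x,y)\ .
\]
Replacing $a(z)$ by $a(z)(1-z^mr)$ kills $g_m$. It preserves the lower terms, as well as the equations $(d-z\Delta)a(z)=0$ and $a(z)1=1$. Passing to the limit, we may assume that $g_m=0$ for all $m\geq 1$. We apply the construction of (1) to this series, and we still write $\omega$ for the pullback of the form to $\rR(M)$.

We now compute the homology of $F_2\lambda\rR(M)$. Its part $(1\,|\,M)$ has zero differential. The remaining part is spanned by the elements $(\delta^jx\,|\,\delta^ky)$ and $(\Delta\delta^jx\,|\,\delta^ky)$, with $x,y\in\bar H$. With the convention $\delta^{-1}=0$, we have
\[
d(\delta^jx\,|\,\delta^ky)=(\Delta\delta^{j-1}x\,|\,\delta^ky)+(\Delta\delta^jx\,|\,\delta^{k-1}y)\ .
\]
So the homology is spanned by the cycles
\[
c_m(x,y):=\sum_{j+k=m}(-1)^k(\delta^jx\,|\,\delta^ky),\qquad x,y\in H,\quad m\ge0\ ,
\]
where $\delta^01=1$ and $\delta^j1=0$ for $j>0$. The kernel of its map to $F_2\lambda\rR(H)=S^2H$ is spanned by those with $m\ge1$.

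By Proposition~\ref{prop:compare}(1) and (2), the map $\lambda(\pi)$ is a quasi-isomorphism modulo $F_2\lambda$. So its cone has the same homology as the cone of its restriction to $F_2\lambda$. Hence the cycles $c_m(x,y)$ with $m\ge1$ span the whole kernel of $\lambda(\pi)$ in homology. On these cycles, $\omega$ takes the values $g_m(x,y)=0$. Therefore $\omega$ is cohomologous to $\pi^*\omega'$ for some closed form $\omega'$ on $\rR(H)$.

By Lemma~\ref{lem:cyl} with $W'=W$, the pairs $(\rR(M),\omega)$ and $(\rR(M),\pi^*\omega')$ are linked by isometric quasi-isomorphisms. So are $(A,\omega)$ and the Hodge BV-algebra $(\rR(H),\omega')$. Evaluating on the cycles $c_0(x,y)$ shows that $\omega'$ restricts to $g$ on $H$. Finally, Proposition~\ref{prop:Darboux} provides a model of $(\rR(H),\omega')$ with underlying metric space $(H,g)$.
\end{proof}

\begin{remarks}$\ $
\begin{itemize}
\item[$\diamond$] Theorem~\ref{thm:deg}(1) and Proposition~\ref{prop:BKM} give a new proof of the existence and reconstruction statements of \cite[Theorem~7.8]{DCV}, with $\rR$ in place of the rectification functor used there. We have not compared the two transferred structures term by term.

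\item[$\diamond$] The $d\Delta$-condition is strictly stronger than degeneration for a given algebra. By Theorem~\ref{thm:deg}, the two conditions nevertheless select the same homotopy types of dg BV-algebras. The structure obtained in that theorem depends on the choice of the series $a(z)$, in accordance with the Givental action \cite{KMS,DSVb}.

\item[$\diamond$] The assumption that integrals have even degree is used only through the equality $\eta(1\,|\,1)=0$. We make no claim about integrals of odd degree.
\end{itemize}
\end{remarks}

\end{document}
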